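\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Upper semi-continuity of entropy map under domination]
{A Short Proof of Upper Semi-continuity of Entropy Map for
Nonuniformly Hyperbolic Systems with Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liao, Sun and Wang that the
entropy map of a $C^1$ diffeomorphism is upper semi-continuous on a
Pesin set with domination. We show that one fixed partition computes
the entropy of every measure on such a set, because it becomes a
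generator once two sets of arbitrarily small measure are added to it.
\end{abstract}

\maketitle

\section{Introduction}

The entropy map $\mu\mapsto h_\mu(f)$ of an expansive homeomorphism is
upper semi-continuous for a simple reason: a single finite partition
computes the entropy of all invariant measures \cite{Walters}. Upper
semi-continuity also holds for entropy expansive and asymptotically
entropy expansive maps \cite{Bowen,Mi2}, for $C^\infty$ maps
\cite{New}, and for $C^1$ diffeomorphisms away from tangencies
\cite{LVY}, while it can fail in any finite smoothness \cite{Mi1,DN}.
Liao, Sun and Wang \cite{LSW} established it for $C^1$ nonuniformly
hyperbolic systems with domination. The purpose of this paper is to
show that their theorem holds for the same simple reason as in the
expansive case.

Throughout, $f$ is a $C^1$ diffeomorphism of a compact Riemannian
manifold $M$ without boundary.

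\begin{Def}\label{def1}
Fix $\lambda_s,\lambda_u\gg\varepsilon>0$. For $k\ge1$, a point $x$
belongs to $\Lambda_k$ if its orbit carries a $Df$-invariant splitting
$E^s\oplus E^u$ such that, for all $m\in\mathbb Z$ and $n\ge1$,
\begin{itemize}
\item[(a)] $\|Df^{n}|_{E^s_{f^mx}}\|\le
e^{\varepsilon(k+|m|)}e^{-(\lambda_s-\varepsilon)n}$;
\item[(b)] $\|Df^{-n}|_{E^u_{f^mx}}\|\le
e^{\varepsilon(k+|m|)}e^{-(\lambda_u-\varepsilon)n}$;
\item[(c)] $\tan\angle(E^s_{f^mx},E^u_{f^mx})\ge
e^{-\varepsilon(k+|m|)}$.
\end{itemize}
The union
$\Lambda=\Lambda(\lambda_s,\lambda_u;\varepsilon)=\bigcup_k\Lambda_k$
is a \emph{Pesin set}. Its splitting is \emph{dominated} if, for every
$x\in\Lambda$,
\begin{equation}\label{dom}
\|Df\,v\|\le\tfrac12\|Df\,w\|\qquad\text{whenever }
v\in E^s_x,\ w\in E^u_x,\ \|v\|\le\|w\|.
\end{equation}
\end{Def}

We write $\cM_{inv}(\Lambda)$ for the set of $f$-invariant Borel
probability measures $\mu$ with $\mu(\Lambda)=1$, endowed with the
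weak$^*$ topology.

\begin{Thm}[Liao--Sun--Wang \cite{LSW}]\label{thm1}
If $\Lambda$ is a Pesin set of $f$ whose splitting is dominated, then
$\mu\mapsto h_\mu(f)$ is upper semi-continuous on
$\cM_{inv}(\Lambda)$.
\end{Thm}

We obtain it from a stronger statement.

\begin{Thm}\label{thm2}
There is $r>0$, depending only on $f$, such that
$$h_\nu(f)=h_\nu(f,\xi)$$
for every Pesin set $\Lambda$ with dominated splitting, every
$\nu\in\cM_{inv}(\Lambda)$, and every finite Borel partition $\xi$ of
$M$ with $\diam\xi\le r$.
\end{Thm}

The idea is as follows. When two orbits stay $r$-close, domination
forces the vector joining them to lie in the unstable cone for all
positive times or in the stable cone for all negative times. In the
first case the orbits must coincide if they return together infinitely
often to a suitable small set $B^+$, since the vector is contracted
backwards from each return. A set $B^-$ does the same in the second
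case. So $\xi$, refined by $B^+$ and $B^-$, is a generator. The two sets
depend on $\nu$, but they cost arbitrarily little entropy. Hence we
never need an estimate that is uniform in the measure.

The proof in \cite{LSW} controls local entropy uniformly over the
measures near a given one, using the fake foliations of \cite{BW},
Pliss' lemma and a count of spanning sets. Cao, Liao and You \cite{CLY}
extended the theorem by a similar route, through bounds on tail entropy.
The closest result to Theorem \ref{thm2} is due to Luo, Ma and Zhao
\cite[Theorem A]{LMZ}, who found such a uniform scale for
$C^{1+\alpha}$ diffeomorphisms by means of unstable manifolds and
Ledrappier--Young theory. Liao, Tao, Tong and Yang \cite{LTTY} prove
upper semi-continuity of partial entropies, and remark that under
domination this carries over to $C^1$ diffeomorphisms through the theory
begun in \cite{GTY}. These later papers allow some zero exponents, which
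we do not. On the other hand, our argument needs no foliations,
invariant manifolds or local entropy, and not even the continuity of the
splitting. Its inputs are the mean value inequality and textbook ergodic
theory.

The individual devices are classical. Besides invariant cones, we use
backward contraction at hyperbolic times, which comes from
\cite{Pliss,ABV}; see \cite{ABC} for $C^1$ diffeomorphisms with
domination and \cite{OV} for its use in finding generators. Building
generators from returns to a small set goes back to Rokhlin
\cite{Rokhlin}, and refining a partition on a set of good points goes
back to Ma\~n\'e \cite{Mane}.

Section 2 collects the standard facts we use and proves two lemmas about
nearby orbits. Section 3 proves both theorems. Section 4 records a
consequence for measures whose hyperbolicity degenerates.

\section{Preliminaries}

Partitions are finite and Borel. For an invariant measure $\nu$ we use
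the usual notation $H_\nu(\xi)=-\sum_{A\in\xi}\nu(A)\log\nu(A)$,
$$h_\nu(f,\xi)=\inf_{n\ge1}\frac1nH_\nu\Big(\bigvee_{i=0}^{n-1}f^{-i}\xi\Big),
\qquad h_\nu(f)=\sup_\xi h_\nu(f,\xi).$$
Recall that $h_\nu(f,\xi\vee\beta)\le h_\nu(f,\xi)+H_\nu(\beta)$. We
need four more standard facts.

\begin{itemize}
\item[(F1)] \emph{Generators} \cite[Theorem 4.17]{Walters}. If the
itinerary map $x\mapsto(\alpha(f^nx))_{n\in\mathbb Z}$ of a partition
$\alpha$ is injective on a Borel set of full $\nu$-measure, then
$h_\nu(f)=h_\nu(f,\alpha)$. (Injective Borel maps send Borel sets to
Borel sets \cite[Theorem 15.1]{Kechris}, so $\alpha$ is a generator.)

\item[(F2)] \emph{Ergodic decomposition} \cite[Theorem 8.4]{Walters}.
Each of $h_\nu(f)$ and $h_\nu(f,\xi)$ is the average of the same
quantity over the ergodic components of $\nu$.

\item[(F3)] \emph{Null boundaries} \cite[Chapter 8]{Walters}. For every
invariant $\mu$ there are partitions $\xi$ of arbitrarily small diameter
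with $\mu(\partial\xi)=0$. For such $\xi$ the map
$\nu\mapsto h_\nu(f,\xi)$ is upper semi-continuous at $\mu$, being an
infimum of functions continuous at $\mu$.

\item[(F4)] \emph{Maximal ergodic theorem}
\cite[Theorem 1.16]{Walters}. If $T$ preserves $\nu$ and
$\varphi\in L^1(\nu)$, then $\varphi$ has nonnegative integral over the
set where $\sum_{i=0}^{k-1}\varphi\circ T^i>0$ for some $k\ge1$. In
particular, if $\int\varphi\,d\nu<0$, the complement of this set has
positive measure.
\end{itemize}

From now on $\Lambda$ is a Pesin set with dominated splitting. As is
well known, $\Lambda$ is invariant, each $\Lambda_k$ is closed, and the
splitting is unique and continuous on each $\Lambda_k$. Thus $\Lambda$
and its splitting are Borel. Apart from this, all we use of (a)--(c) is
that
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\frac1n\log\|Df^{n}|_{E^s_x}\|<0,\qquad
\limsup_{n\to\infty}\frac1n\log\|Df^{-n}|_{E^u_x}\|<0
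\qquad(x\in\Lambda).
\end{equation}
The dimension of $E^s_x$ may depend on $x$, and either bundle may be
zero.

Let $C=\max_{x\in M}\max\{\|D_xf\|,\|D_xf^{-1}\|\}$. For
$v=v^s+v^u\in E^s_x\oplus E^u_x$ put $|v|=\max\{\|v^s\|,\|v^u\|\}$. Then
\begin{equation}\label{norm}
\tfrac12\|v\|\le|v|\le2C^2\|v\|.
\end{equation}
The first inequality is clear. If $\|v^s\|\le\|v^u\|$, the second follows
from \eqref{dom}:
$$C\|v\|\ge\|Df\,v\|\ge\tfrac12\|Df\,v^u\|\ge|v|/(2C).$$
The other case is symmetric, because \eqref{dom} also holds for $f^{-1}$
with $E^s$ and $E^u$ exchanged.

Given $x\in\Lambda$ and $y\in M$, we write
$$v_n=\exp_{f^nx}^{-1}(f^ny)\in T_{f^nx}M$$
whenever $d(f^nx,f^ny)$ is less than the injectivity radius of $M$. Note
that $\|v_n\|=d(f^nx,f^ny)$.

\begin{Lem}\label{lem1}
For $m\in\mathbb Z$ and $\theta>0$ there is $\delta(m,\theta)>0$,
depending only on $f$, $m$ and $\theta$, such that if
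$d(f^nx,f^ny)\le\delta(m,\theta)$, then $v_n$ and $v_{n+m}$ are defined
and
$$|v_{n+m}-Df^mv_n|\le\theta|v_n|.$$
\end{Lem}

\begin{proof}
The map $g_z=\exp^{-1}_{f^mz}\circ f^m\circ\exp_z$ sends $0$ to $0$ and
has derivative $D_zf^m$ there. Its derivative at $v$ is continuous in
$(z,v)$ near the zero section of $TM$. By compactness and the mean value
inequality, $\|g_z(v)-D_zf^mv\|\le\theta\|v\|/(4C^2)$ for all $z\in M$
and all $v$ of norm at most some $\delta>0$. Take $z=f^nx$ and $v=v_n$,
and apply \eqref{norm}.
\end{proof}

The radius in Theorem \ref{thm2} will be
$$r=\delta\big(1,\tfrac1{4C}\big).$$

\begin{Lem}\label{lem2}
Let $x\in\Lambda$ and $y\in M$ satisfy $d(f^nx,f^ny)\le r$ for all
$n\in\mathbb Z$. Then at least one of the following holds:
$$(+)\quad|v_n|=\|v_n^u\|\ \text{ for all }n\ge0;\qquad\qquad
(-)\quad|v_n|=\|v_n^s\|\ \text{ for all }n\le0.$$
\end{Lem}

\begin{proof}
Suppose that $\|v_n^s\|\le\|v_n^u\|$ for some $n$. By Lemma \ref{lem1},
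$$|v_{n+1}-Df\,v_n|\le\|v_n^u\|/(4C)\le\tfrac14\|Df\,v_n^u\|.$$
Together with \eqref{dom} this gives
$$\|v_{n+1}^s\|\le\tfrac34\|Df\,v_n^u\|\le\|v_{n+1}^u\|.$$
So the inequality $\|v_n^s\|\le\|v_n^u\|$ passes from $n$ to $n+1$. If it
holds at $n=0$, we get $(+)$. If not, it fails for every $n\le0$, and we
get $(-)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first construct the two small sets.

\begin{Lem}\label{lem3}
Let $\nu\in\cM_{inv}(\Lambda)$ have no atoms, and let $\eta>0$. There
are Borel sets $B^+$ and $B^-$ with $0<\nu(B^\pm)<\eta$ such that, for
$x,y$ as in Lemma \ref{lem2}, each of the following implies $x=y$:
\begin{itemize}
\item[(i)] $(+)$ holds, and $f^nx,f^ny\in B^+$ for infinitely many
$n>0$;
\item[(ii)] $(-)$ holds, and $f^nx,f^ny\in B^-$ for infinitely many
$n<0$.
\end{itemize}
\end{Lem}

\begin{proof}
For $z\in\Lambda$ let $a_n(z)=\|Df^{-n}|_{E^u_z}\|+2^{-n}$. The functions
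$\frac1n\log a_n$ are uniformly bounded, and by \eqref{hyp} their upper
limit is negative at every point. By Fatou's lemma
$\limsup_n\frac1n\int\log a_n\,d\nu<0$, so we can fix $L\ge1$ with
$\int\log(2a_L)\,d\nu<0$. By (F4), applied to $T=f^{-L}$ and
$\varphi=\log(2a_L)$, the set
$$G=\Big\{z\in\Lambda:\ \prod_{i=0}^{k-1}a_L(f^{-iL}z)\le2^{-k}
\ \text{ for all }k\ge1\Big\}$$
has positive measure. Let $\delta=\delta(-L,2^{-L})$. Intersecting $G$
with a small ball around a point in the support of $\nu|_G$, we obtain
$B^+\subset G$ with
$$0<\nu(B^+)<\eta,\qquad\diam B^+\le\delta/(4C^2).$$

Assume (i). If $j\ge L$ and $|v_j|\le\delta/2$, then
$d(f^jx,f^jy)\le\delta$ by \eqref{norm}, so $(+)$ and Lemma \ref{lem1}
give
\begin{equation}\label{step}
|v_{j-L}|=\|v_{j-L}^u\|\le\|Df^{-L}v_j^u\|+2^{-L}|v_j|
\le a_L(f^jx)\,|v_j|.
\end{equation}
Let $n>0$ be such that $f^nx,f^ny\in B^+$. Then $f^nx\in G$, and
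$|v_n|\le\delta/2$ by \eqref{norm}. By induction on $k$,
$$|v_{n-kL}|\le\frac\delta2\prod_{i=0}^{k-1}a_L(f^{n-iL}x)
\le2^{-k}\,\frac\delta2\qquad(0\le k\le n/L),$$
since the bound for $k$ allows us to apply \eqref{step} with $j=n-kL$
whenever $k+1\le n/L$. Taking $k=\lfloor n/L\rfloor$ we find
$$\min_{0\le j<L}|v_j|\le2^{-\lfloor n/L\rfloor}\delta.$$
As $n$ can be arbitrarily large, one of $v_0,\dots,v_{L-1}$ is zero.
Hence $x=y$.

The same construction with $f^{-1}$ and $E^s$ in place of $f$ and $E^u$
gives $B^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Almost every ergodic component of $\nu$ gives full measure to $\Lambda$,
so by (F2) we may assume that $\nu$ is ergodic. If $\nu$ has an atom, it
is carried by a periodic orbit and both entropies vanish. Otherwise, take
$B^\pm$ from Lemma \ref{lem3} and put
$$\beta^\pm=\{B^\pm,\,M\setminus B^\pm\},\qquad
\alpha=\xi\vee\beta^+\vee\beta^-.$$
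By ergodicity, $\nu$-almost every $x\in\Lambda$ visits $B^+$ at
infinitely many positive times and $B^-$ at infinitely many negative
times. Let $y$ have the same $\alpha$-itinerary as such a point $x$. Then
$d(f^nx,f^ny)\le r$ for all $n\in\mathbb Z$, and $y$ visits $B^\pm$
exactly when $x$ does. Lemmas \ref{lem2} and \ref{lem3} give $y=x$.
Therefore, by (F1),
$$h_\nu(f)=h_\nu(f,\alpha)\le
h_\nu(f,\xi)+H_\nu(\beta^+)+H_\nu(\beta^-).$$
The last two terms tend to $0$ as $\eta\to0$. Thus
$h_\nu(f)\le h_\nu(f,\xi)$, and the reverse inequality holds by
definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\nu_n\to\mu$ in $\cM_{inv}(\Lambda)$. Choose $\xi$ with
$\diam\xi\le r$ and $\mu(\partial\xi)=0$. By Theorem \ref{thm2} and (F3),
\[
\limsup_{n\to\infty}h_{\nu_n}(f)=\limsup_{n\to\infty}h_{\nu_n}(f,\xi)
\le h_\mu(f,\xi)\le h_\mu(f).\qedhere
\]
\end{proof}

\section{Hyperbolic measures without uniform rates}

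The last proof did not use $\mu(\Lambda)=1$, and $r$ does not depend on
$\lambda_s$, $\lambda_u$ or $\varepsilon$. The same argument therefore
gives the following. For $C^{1+\alpha}$ diffeomorphisms, compare
\cite[Theorem B]{LMZ}.

\begin{Cor}
Suppose that each invariant measure $\nu_n$ gives full measure to some
Pesin set of $f$ with dominated splitting, which may depend on $n$. If
$\nu_n$ converges to a measure $\mu$, hyperbolic or not, then
$\limsup_{n\to\infty}h_{\nu_n}(f)\le h_\mu(f)$.
\end{Cor}

\begin{Rem}
Domination was used only in \eqref{norm} and Lemma \ref{lem2}. It cannot
be dropped: Section 4 of \cite{LSW}, based on \cite{DN}, describes
surface diffeomorphisms of any finite smoothness at least $2$ whose
entropy map is not upper semi-continuous on a Pesin set.
\end{Rem}

\end{document}
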